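\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting matrices of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N_d(m,n)$, the number of $m\times n$ zero-one matrices of VC-dimension at most $d$. We prove that $\log N_d(n,n)=O(n^{2-1/d})$ for every $d\ge2$, answering a question of Alon, Balogh, Bollob\'as and Morris. This removes the logarithmic factor from bounds of Alon, Moran and Yehudayoff and of Fox, Pach and Suk. The estimate is sharp when $d=2$, and we improve it to $o(n^{2-1/d})$ when $d\ge3$. More generally, we show that $\log N_d(m,n)$ has order $nm^{1-1/d}$ when $n^{d/2}\le m\le n^{d-\Omega(1)}$, and has smaller order when $1\ll m\ll n^{d/2}$.
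\end{abstract}

\maketitle

\section{Introduction}

A set $Z$ of columns of a zero-one matrix is \emph{shattered} if every vector in $\{0,1\}^Z$ is the restriction of some row, and the \emph{VC-dimension} of the matrix is the largest size of a shattered set. Let $\cM_d(m,n)$ be the family of zero-one matrices with $m$ rows, $n$ columns and VC-dimension at most $d$, and set $N_d(m,n):=|\cM_d(m,n)|$. The problem of estimating this number arose in the work of Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} on the typical structure of graphs in a hereditary property. They proved that
\[\log N_d(n,n)=O\big(n^{2-1/d}(\log n)^{d+2}\big),\]
and asked whether the logarithmic factors can be removed. The matrix of a $C_4$-free bipartite graph has VC-dimension at most $2$, so already for $d=2$ a positive answer extends the theorem of Kleitman and Winston~\cite{KW} that there are $2^{O(n^{3/2})}$ such graphs.

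All but one of the logarithms were removed by Alon, Moran and Yehudayoff~\cite{AMY}, and independently by Fox, Pach and Suk~\cite{FPS}. To our knowledge, theirs is the best previous bound.

\begin{thm}[\cite{AMY,FPS}]\label{thm:old}
If $d\ge2$, then $\log N_d(n,n)=O\big(n^{2-1/d}\log n\big)$.
\end{thm}

We answer the question of~\cite{ABBM} for every $d\ge2$, and show that more is true when $d\ge3$.

\begin{thm}\label{thm:square}
As $n\to\infty$,
\[\log N_d(n,n)=\begin{cases}
\Theta\big(n^{3/2}\big)&\text{if } d=2,\smallskip\\
o\big(n^{2-1/d}\big)&\text{if } d\ge3.
\end{cases}\]
\end{thm}

Fox, Pach and Suk proved Theorem~\ref{thm:old} under a weaker hypothesis, namely that the rows have $O(z^d)$ distinct restrictions to any $z$ columns. Under that hypothesis the logarithm is necessary (see Proposition~\ref{prop:shatter}). A proof of Theorem~\ref{thm:square} must therefore use more about VC-dimension than the Sauer--Shelah lemma.

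\subsubsection*{Rectangular matrices}
The difference between the two cases of Theorem~\ref{thm:square} is explained by a threshold at $m=n^{d/2}$. For $2\le m\le n^d$, the argument of~\cite{FPS} gives $\log N_d(m,n)=O(nm^{1-1/d}\log m)$. Our main theorem, which contains Theorem~\ref{thm:square} as the case $m=n$, is the following. We write $f\ll g$ for $f=o(g)$.

\begin{thm}\label{thm:main}
Fix $d\ge2$ and $0<\gamma\le1$, and let $m=m(n)$. As $n\to\infty$,
\[\log N_d(m,n)=\begin{cases}
o\big(nm^{1-1/d}\big)&\text{if }\, 1\ll m\ll n^{d/2},\smallskip\\
\Theta\big(nm^{1-1/d}\big)&\text{if }\, \gamma n^{d/2}\le m\le n^{d-\gamma}.
\end{cases}\]
\end{thm}

Some upper bound on $m$ is needed. When $m=\binom nd$, the vectors with exactly $d$ ones can be listed in $m!$ orders, whereas $nm^{1-1/d}=O(m)$.

\subsubsection*{Avoiding a universal graph}
Let $U(k)$ be the incidence graph between a set of size $k$ and its $2^k$ subsets. As in~\cite{ABBM}, a graph is \emph{$U(k)$-free} if it has no two disjoint vertex sets such that the bipartite graph between them is $U(k)$.

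\begin{cor}\label{cor:graphs}
The number of $U(k)$-free graphs on $n$ labelled vertices is $2^{\Theta(n^{3/2})}$ if $k=3$, and is $2^{o(n^{2-1/(k-1)})}$ if $k\ge4$.
\end{cor}

\subsubsection*{The method}
Our method resembles the idea that Collares, Kohayakawa, Morris and Mota~\cite{CKMM} used to count orientations with no cyclic triangle. They build an orientation in stages, record only the edges that are not redundant given those already recorded, and use an extremal argument to show that the record is short. Choosing the record from among all edges costs a logarithm in the exponent. We avoid such a loss, and our meaning of `redundant' is weaker. Each of our records only shrinks, by a constant factor, the set in which the unknown information lies, and the next record is chosen inside the smaller set. The costs of the successive records are then bounded by a geometric series.

The underlying statement, Lemma~\ref{lem:record}, is a form of the hypergraph container lemma~\cite{BMS,SaT}. Its proof follows ideas of Campos and Samotij~\cite{CS} and of Nenadov and Pham~\cite{NP}. The iteration goes back to Morris and Saxton~\cite{MS}, and the use of random sampling to turn an extremal bound into a well-spread family of forbidden configurations comes from Ferber, McKinley and Samotij~\cite{FMS}. These last two papers concern monotone properties. Ours is not monotone, and we handle this by also recording the matrix on a sparse random set of cells; compare the asymmetric container lemma of Morris, Samotij and Saxton~\cite{MSS}. The sources of our two extremal lemmas are given where they appear.

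Section~\ref{sec:lower} contains the constructions, and Section~\ref{sec:record} describes one stage of the recording process. The two upper bounds in Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:few}, and Section~\ref{sec:open} collects some open problems. One calculation is postponed to the appendix. Throughout, $d\ge2$ is fixed, logarithms are natural unless a base is shown, and implicit constants depend only on $d$ and $\gamma$.

\section{Lower bounds}\label{sec:lower}

The lower bound in Theorem~\ref{thm:main} comes from a standard construction: take a matrix with many ones in which no two rows have $d$ ones in common, and delete ones arbitrarily. For $d=2$ and $m=n$ the resulting bound is well known, see~\cite{ABBM,AMY}.

\begin{prop}\label{prop:lower}
If $2^d\le m\le n^d$, then
\[\log_2N_d(m,n)\ge2^{-d-1}\min\big\{nm^{1-1/d},\,m^{1+1/d}\big\}.\]
\end{prop}

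\begin{proof}
Choose a prime $q$ with $m^{1/d}/2\le q\le m^{1/d}$, and a set $T\subset\mathbb F_q$ of size $\min\{q,\lfloor n/q\rfloor\}$. Index $q^d$ of the rows by the polynomials $f$ over $\mathbb F_q$ of degree less than $d$, and $q|T|$ of the columns by the pairs $(x,y)\in T\times\mathbb F_q$. Put a one where $f(x)=y$, and zeros everywhere else. The number of ones is $q^d|T|$, which is at least the right-hand side above.

Two rows have at most $d-1$ ones in common, and this remains true if any set of ones is changed to zeros. None of the resulting matrices shatters $d+1$ columns, since rows with restrictions $(1,\dots,1,1)$ and $(1,\dots,1,0)$ have $d$ ones in common.
\end{proof}

If $m\ge\gamma n^{d/2}$, then $m^{1+1/d}\ge\gamma^{2/d}nm^{1-1/d}$, so this proves the lower bound in Theorem~\ref{thm:main}.

We next justify the remark made after Theorem~\ref{thm:square}. Write $\pi_X(z)$ for the maximum number of distinct restrictions of the rows of a matrix $X$ to a set of $z$ columns.

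\begin{prop}\label{prop:shatter}
There are $\exp\big(\Omega(n^{2-1/d}\log n)\big)$ zero-one $n\times n$ matrices $X$ such that $\pi_X(z)\le(4z)^d$ for every $1\le z\le n$.
\end{prop}

\begin{proof}
Let the entries of $X$ be independent, each equal to one with probability $p=n^{-1/d}$. The required inequality is trivial if $z\ge n^{1/d}/4$, so fix a set $Z$ of $z<n^{1/d}/4$ columns, and put $t=4dz^d$. The probability that at least $t$ rows have more than $d$ ones in $Z$ is at most
\[\bigg(\frac{en(zp)^{d+1}}{t}\bigg)^t\le(zp)^t\le n^{-2z}.\]
The last step uses $z^{d-1}\log(1/(zp))\ge(\log n)/(2d)$. This is clear when $z\le n^{1/(2d)}$, and otherwise holds for large $n$ because $zp<1/4$. By the union bound, with high probability no such $Z$ has $t$ rows of this kind, and then $\pi_X(z)\le(z+1)^d+4dz^d\le(4z)^d$.

With high probability $X$ also has at least $pn^2/2$ ones. Any given matrix with this many ones occurs with probability at most $p^{pn^2/2}$, and the bound follows.
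\end{proof}

\section{Recording non-redundant entries}\label{sec:record}

The aim of this section is Proposition~\ref{prop:step}, which will be applied repeatedly in both upper bounds. We begin with a lemma that resembles~\cite[Lemma~3.1]{CKMM}. There, an edge is redundant if its orientation can be deduced from the record. Here, an element is redundant if recording it has little effect on the probability that a random extension of the record is allowed.

Write $V_p$ for the random subset of a finite set $V$ that contains each element independently with probability $p$. If $\cA$ is a non-empty family of subsets of $V$ that is closed under taking subsets, let $\operatorname{del}_\cA(Y)$ be the least number of elements that must be deleted from $Y\subset V$ to obtain a member of $\cA$.

\begin{lemma}\label{lem:record}
Let $\cA$ be as above, let $0<c,p\le1/2$, and suppose that
\[\Ex\big[\operatorname{del}_\cA(V_p)\big]\ge2cp|V|.\]
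Then one can assign to each $S\in\cA$ a set $V(S)\subset V$ of size at most $(1-c)|V|$, so that every $I\in\cA$ has a subset $S$ with $|S|\le2p|V|/c$ and $I\subset V(S)$.
\end{lemma}

\begin{proof}
Set $\varphi(S)=\Pb(S\cup V_p\in\cA)$. If $S\in\cA$, then $\varphi(S)\ge(1-p)^{|V|}\ge e^{-2p|V|}$. Call $v\in V$ \emph{redundant} for $S$ if
\[\varphi\big(S\cup\{v\}\big)\ge(1-c)\varphi(S),\]
and let $V(S)$ be the set of such $v$. Note that $S\subset V(S)$. Given $I\in\cA$, start from $S=\emptyset$ and add non-redundant elements of $I$ one at a time, for as long as there are any. At the end $I\subset V(S)$ and $e^{-2p|V|}\le\varphi(S)\le(1-c)^{|S|}$, so $|S|\le2p|V|/c$.

To bound $|V(S)|$ for $S\in\cA$, let $Y$ be distributed as $V_p$ conditioned on $S\cup V_p\in\cA$. Then $Y\in\cA$, and
\[\Pb(v\in Y)=p\cdot\frac{\varphi(S\cup\{v\})}{\varphi(S)}\ge(1-c)p\]
for every $v\in V(S)$. Expose $Y$ one element at a time. We conditioned on a decreasing event, so each element belongs to $Y$ with probability at most $p$, whatever has been exposed before it. Hence there is a coupling with $Y\subset Y'$, where $Y'$ is distributed as $V_p$. It follows that
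\[2cp|V|\le\Ex|Y'\setminus Y|\le p|V|-(1-c)p|V(S)|.\]
Since $1-2c\le(1-c)^2$, this gives $|V(S)|\le(1-c)|V|$.
\end{proof}

To apply the lemma to matrices we need some terminology. A \emph{cell} is an element of $[m]\times[n]$, and a \emph{literal} is a cell together with a value in $\{0,1\}$. We identify a matrix $X$ with its set of $mn$ literals, and call the other literals \emph{false} in $X$. For a set $R$ of cells, $X_R$ is the set of literals of $X$ whose cells lie in $R$. A \emph{block} is the product of a set of rows and a set of columns. The \emph{$(\alpha,\beta)$-random block} includes each row with probability $\alpha$ and each column with probability $\beta$, all independently. From now on, set
\[L:=(d+1)2^{d+1}\qquad\text{and}\qquad c:=2^{-L-5}/L.\]

A \emph{witness} is a set of $L$ literals that fills a block of $2^{d+1}$ rows and $d+1$ columns in such a way that the rows are distinct. Thus $X\in\cM_d(m,n)$ if and only if $X$ contains no witness. In that case the \emph{false part} $\omega\setminus X$ of every witness $\omega$ is non-empty.

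\begin{defn}\label{def:rich}
Let $X\in\cM_d(m,n)$, let $E$ be a set of literals that are false in $X$, and let $p,\tau\in(0,1]$. The pair $(X,E)$ is \emph{$(p,\tau)$-rich} if there are $\alpha,\beta\in(0,1]$, and for each block $\Gamma$ a family $\cW(\Gamma)$ of witnesses lying in $\Gamma$ whose false parts are pairwise disjoint subsets of $E$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\Gamma$ is the $(\alpha,\beta)$-random block, then $\Ex|\cW(\Gamma)|\ge\alpha\beta|E|/(2L)$.
\item If a subset $T$ of one of these witnesses meets $a$ columns and $b$ rows, and has $t\ge1$ false literals, then
\[\beta^{a-1}\alpha^{b-1}\le p^{t-1}\tau^{|T|-t}.\]
\end{enumerate}
\end{defn}

Condition (b) is trivial when $|T|=1$. The next lemma is an application of the deletion method, and is proved in the appendix.

\begin{lemma}\label{lem:disjoint}
Let $(X,E)$ be $(p,\tau)$-rich. Let $R$ contain each cell independently with probability $\tau$, independently of $E_p$. Let $\nu$ be the largest number of witnesses contained in $E_p\cup X_R$ whose false parts are pairwise disjoint. Then $\Ex[\nu]\ge8cp|E|$.
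\end{lemma}

We write $\binom{N}{\le x}$ for the number of subsets of size at most $x$ of a set of size $N$. It is at most $(eN/x)^x$ when $0<x\le N$.

\begin{prop}\label{prop:step}
Let $B$ be an $m\times n$ zero-one matrix, let $V$ be a set of literals, and let $0<s\le|V|/2$ and $0<p,\tau\le1/2$. Suppose that every member $X$ of a family $\cX\subset\cM_d(m,n)$ satisfies
\[X\subset B\cup V,\qquad|X\cap V|\le s,\qquad(X,V\setminus X)\text{ is $(p,\tau)$-rich}.\]
Then there are $\cX'\subset\cX$ and $V'\subset V$ such that $|V'|\le(1-c)|V|$, every $X\in\cX'$ satisfies $X\cap V\subset V'$, and
\begin{equation}\label{eq:step}
|\cX|\le\frac1c\binom{|V|}{\le\tau s/c}\binom{|V|}{\le2p|V|/c}|\cX'|.
\end{equation}
\end{prop}

\begin{proof}
For $X\in\cX$ and a set $R$ of cells, define
\[\cA(X_R):=\big\{J\subset V: J\cup X_R\text{ contains no witness}\big\}.\]
This family is closed under taking subsets, and it contains $X\cap V$. Let $g(X,R)$ be the expectation of $\operatorname{del}_{\cA(X_R)}(V_p)$, so that $g(X,R)\le p|V|$. Say that $R$ is \emph{good} for $X$ if
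\[g(X,R)\ge2cp|V|\qquad\text{and}\qquad|X_R\cap V|\le\tau s/c.\]

Fix $X$, put $E=V\setminus X$ and $E_p=V_p\cap E$, and let $R$ and $\nu$ be as in Lemma~\ref{lem:disjoint}. A witness counted by $\nu$ has all its true literals in $X_R$, so it can only be destroyed by deleting a literal of its false part. These false parts are disjoint, so $\operatorname{del}_{\cA(X_R)}(V_p)\ge\nu$. Since $|E|\ge|V|/2$, we obtain $\Ex[g(X,R)]\ge4cp|V|$. The first condition for being good therefore holds with probability at least $2c$. The second fails with probability at most $c$, by Markov's inequality. Thus $R$ is good for $X$ with probability at least $c$, and we may fix a single set $R$ that is good for at least $c|\cX|$ members of $\cX$.

For each of these matrices we make two records. The first is $X_R\cap V$. It determines $X_R$, because $X$ agrees with $B$ on every cell of $R$ for which no literal was recorded. In particular it determines $\cA(X_R)$. The second is the set $S$ given by Lemma~\ref{lem:record} for $\cA=\cA(X_R)$ and $I=X\cap V$. Together the two records determine $V(S)$. Let $\cX'$ consist of the matrices with the most common pair of records, and let $V'$ be the corresponding set $V(S)$.
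\end{proof}

\section{Upper bound without logarithms}\label{sec:upper}

Here we establish the following bound, which settles the question of~\cite{ABBM} and completes the second case of Theorem~\ref{thm:main}. For the rest of the paper, write
\[D=D(m,n):=nm^{1-1/d}.\]

\begin{thm}\label{thm:upper}
Let $0<\gamma\le1$. If $1\le m\le n^{d-\gamma}$, then $\log N_d(m,n)=O(D)$.
\end{thm}

We first show that any sufficiently large set of false literals yields a witness. Let $E$ be a set of literals that are false in a matrix $X$. Say that $E$ \emph{spans} a witness $\omega$ if $\omega\setminus X\subset E$, and every row and column used by $\omega$ contains a literal of $E$. So if $E$ lies in a block, then every witness it spans lies in that block. Call $\omega$ \emph{lean} if at most one of its rows contains $d+1$ literals of $\omega\setminus X$.

For a row $y$, let $N(y)$ be the set of columns $z$ such that $E$ has a literal in the cell $(y,z)$. Put $M:=2^{d+2}$. A set of $d$ columns is \emph{heavy} if it is contained in $N(y)$ for at least $M$ rows $y$, and \emph{light} otherwise. The counting in the next proof is familiar from the work of F\"uredi~\cite{Fu} and of Alon, Krivelevich and Sudakov~\cite{AKS}.

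\begin{lemma}\label{lem:extremal}
There is a constant $C=C(d)$ such that the following holds. Let $X$ be any $m\times n$ zero-one matrix, and let $E$ be a set of false literals that spans no lean witness. Then:
\begin{enumerate}[label=(\roman*)]
\item for every row $x$, every set of $d+1$ columns in $N(x)$ contains a light set;
\item for every set $U$ of columns, $\sum_y|N(y)\cap U|^d\le(C|U|)^d$, where the sum is over the rows $y$ with $|N(y)\cap U|>d$;
\item $|E|\le Cnm^{1-1/d}+dm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z\subset N(x)$ is a counterexample to (i). For each $z\in Z$, at least $M-1$ rows $y\ne x$ satisfy $Z\setminus\{z\}\subset N(y)$. Among them choose a set $Y_z$ of $2^{d+1}$ rows on which $X(y,z)$ takes a common value $\kappa_z$. To each $\sigma\in\{0,1\}^Z$ that has $\sigma_z=\kappa_z$ for some $z$, assign a row of $Y_z$ that has not been used before. This is possible because there are fewer than $2^{d+1}$ such vectors. To the one remaining vector, assign the row $x$. Writing each vector in its row gives a witness spanned by $E$. A row chosen from $Y_z$ has a true literal in column $z$, so the witness is lean, a contradiction.

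By (i) and averaging, in any subset of $N(y)$ of size greater than $d$, a proportion at least $1/(d+1)$ of the $d$-subsets are light. Each light set lies in fewer than $M$ of the sets $N(y)$, so
\[\sum_{y\,:\,|N(y)\cap U|>d}\binom{|N(y)\cap U|}{d}\le(d+1)M|U|^d.\]
This gives (ii) with $C^d=(d+1)Md^d$. For (iii), apply (ii) with $U=[n]$ and use H\"older's inequality. The rows with $|N(y)|\le d$ contribute at most $dm$.
\end{proof}

We will use Haussler's packing lemma in the same way as in~\cite{FPS}, to approximate a matrix by one with fewer distinct rows. All distances are Hamming distances.

\begin{thm}[Haussler~\cite{Ha}]\label{thm:haussler}
There is a constant $H=H(d)$ such that the following holds for $0<r\le n$. If the rows of a zero-one matrix with $n$ columns and VC-dimension at most $d$ are at pairwise distance at least $r$, then there are at most $H(n/r)^d$ rows.
\end{thm}

Set $A:=(2H)^{1/d}$. The main step is to count the matrices within distance $AD$ of a given one. The next lemma shows that, at a small cost, we may assume they all differ from it inside the same set of $O(D)$ cells.

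\begin{lemma}\label{lem:ball}
There are constants $\eps,K_0>0$, depending only on $d$ and $\gamma$, such that the following holds whenever $m\le n^{d-\gamma}$ and $K^*\ge K_0$. Let $B$ be any $m\times n$ zero-one matrix, and let $\cX$ be a family of matrices in $\cM_d(m,n)$, each at distance at most $AD$ from $B$. Then there are a set $F$ of at most $K^*D$ cells and a family $\cX^*\subset\cX$, all of whose members agree with $B$ outside $F$, such that
\[|\cX|\le\exp\Big(O\big((K^*)^{-\eps/2}D\big)\Big)\cdot|\cX^*|.\]
\end{lemma}

\begin{proof}
Set $\theta=\gamma/d$ and $\eps=\theta/(2L)$, and let $K_0$ be sufficiently large. We start with $V$ equal to the set of $mn$ literals that are false in $B$, and apply Proposition~\ref{prop:step} for as long as $|V|>K^*D$, each time replacing $(\cX,V)$ by $(\cX',V')$. The conditions $X\subset B\cup V$ and $|X\cap V|\le AD$ hold throughout.

Consider a stage at which $|V|=KD$ with $K>K^*$, and put
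\[s=AD,\qquad\tau=K^{-\eps},\qquad p=K^{-1-\eps},\qquad\alpha=(8C/K)^d,\qquad\beta=8dK^{-1-\theta}.\]
As $K_0$ is large, $s\le|V|/2$ and the other four parameters are at most $1/2$. Also $K\le mn/D=m^{1/d}\le n$, and therefore
\begin{equation}\label{eq:mD}
\frac mD=\frac{m^{1/d}}{n}\le n^{-\theta}\le K^{-\theta}.
\end{equation}

\begin{claim}\label{claim:rich}
For every $X\in\cX$, the pair $(X,V\setminus X)$ is $(p,\tau)$-rich.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:rich}]
Let $E=V\setminus X$, so that $|E|\ge KD/2$. Given a block $\Gamma$ with $m'$ rows and $n'$ columns, let $E_\Gamma$ be the set of literals of $E$ lying in $\Gamma$. Repeatedly choose a lean witness spanned by what remains of $E_\Gamma$, add it to $\cW(\Gamma)$, and delete its false part. By Lemma~\ref{lem:extremal}(iii), applied to the submatrix on $\Gamma$, we finish with
\[L\cdot|\cW(\Gamma)|\ge|E_\Gamma|-Cn'(m')^{1-1/d}-dm'.\]
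For the $(\alpha,\beta)$-random block we have $\Ex|E_\Gamma|=\alpha\beta|E|$. By independence, Jensen's inequality and~\eqref{eq:mD},
\[\Ex\big[Cn'(m')^{1-1/d}+dm'\big]\le C\beta\alpha^{1-1/d}D+d\alpha m\le\frac{\alpha\beta KD}{8}+\frac{\alpha\beta KD}{8}\le\frac{\alpha\beta|E|}{2}.\]
This proves (a).

Now let $T$, $a$, $b$ and $t$ be as in (b), with $|T|\ge2$. We have
\begin{equation}\label{eq:slack}
(1+\theta)(a-1)+d(b-1)\ge t-1+\theta.
\end{equation}
Indeed, $t\le a+d(b-1)$ because the witness is lean, and this gives~\eqref{eq:slack} when $a\ge2$. When $a=1$ we have $b=|T|\ge2$, so $d(b-1)\ge b\ge t$. Since $a,b,|T|\le L$ and $K_0$ is large, it follows from~\eqref{eq:slack} that
\[\beta^{a-1}\alpha^{b-1}=O\big(K^{-(t-1)-\theta}\big)\le K^{-(t-1)-\theta/2}\le K^{-(t-1)-\eps(|T|-1)}=p^{t-1}\tau^{|T|-t},\]
which proves (b).
\end{proof}

We may therefore apply Proposition~\ref{prop:step}. Both $\tau s/c$ and $2p|V|/c$ are constant multiples of $K^{-\eps}D$, and $K^{-\eps}D\ge D/m^{1/d}\ge1$. Hence the factor multiplying $|\cX'|$ in~\eqref{eq:step} has logarithm
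\[O\big(K^{-\eps}D\log K\big)=O\big(K^{-\eps/2}D\big).\]
The values of $K$ at successive stages all exceed $K^*$, and each is at most $1-c$ times the one before. These logarithms thus sum to $O\big((K^*)^{-\eps/2}D\big)$. When the process stops, let $\cX^*$ be the remaining family, and let $F$ be the set of cells of the remaining literals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Phi(m,n)$ be the largest number of members of $\cM_d(m,n)$ within distance $AD$ of a single matrix. Lemma~\ref{lem:ball} with $K^*=K_0$, together with the trivial bound $|\cX^*|\le2^{|F|}$, gives $\log\Phi(m,n)=O(D)$.

Let $m\ge2$ and $X\in\cM_d(m,n)$. Choose a maximal set of rows of $X$ at pairwise distance at least $r=Anm^{-1/d}$. It has at most $m/2$ members: this follows from Theorem~\ref{thm:haussler} if $r\le n$, and otherwise it has just one. Replacing every row of $X$ by a nearest chosen row gives a matrix $B$ at distance at most $mr=AD$ from $X$. The chosen rows, repeated if necessary, form a member of $\cM_d(\lfloor m/2\rfloor,n)$, so there are at most $m^mN_d(\lfloor m/2\rfloor,n)$ possibilities for $B$. Thus
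\begin{equation}\label{eq:recursion}
\log N_d(m,n)\le\log N_d\big(\lfloor m/2\rfloor,n\big)+m\log m+\log\Phi(m,n).
\end{equation}
Since $m\le n^{d-\gamma}$, we have
\begin{equation}\label{eq:mlogm}
m\log m\le dn^{-\gamma/d}(\log n)D=O(D).
\end{equation}
Iterating~\eqref{eq:recursion} and using $N_d(1,n)=2^n$, we conclude that
\[\log N_d(m,n)\le n+\sum_{j\ge0}O\big(n(m/2^j)^{1-1/d}\big)=O(D).\qedhere\]
\end{proof}

\section{Upper bound for matrices with few rows}\label{sec:few}

It remains to prove the first case of Theorem~\ref{thm:main}, which we restate.

\begin{thm}\label{thm:few}
If $1\ll m\ll n^{d/2}$, then $\log N_d(m,n)=o(D)$.
\end{thm}

The extra ingredient is the following improvement of Lemma~\ref{lem:extremal}(iii).

\begin{lemma}\label{lem:few}
For every $\eta>0$ there exists $\Lambda>0$ such that the following holds whenever $m\ge\Lambda$ and $n\ge\Lambda m^{2/d}$. For any $m\times n$ zero-one matrix $X$, every set $E$ of at least $\eta D$ false literals spans a witness.
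\end{lemma}

The first half of its proof (Claim~\ref{claim:clique}) adapts the argument by which Janzer and Pohoata~\cite{JP}, building on Sudakov and Tomon~\cite{SuT}, bounded the number of edges in a $K_{k,k}$-free graph of VC-dimension $d\ge3$. The second half deals with the entries of $X$ outside the cells of $E$, over which we have no control. We need the hypergraph removal lemma. An \emph{$\ell$-clique} in a $d$-uniform hypergraph is a set of $\ell$ vertices all of whose $d$-subsets are edges.

\begin{thm}[Gowers~\cite{Go}; Nagle, R\"odl, Schacht and Skokan~\cite{NRS,RS}]\label{thm:removal}
For every $\ell>d$ and $\rho>0$ there exists $0<\rho'<1$ such that the following holds for all sufficiently large $u$. If a $d$-uniform hypergraph on $u$ vertices has fewer than $\rho'u^\ell$ cliques of size $\ell$, then they can all be destroyed by deleting fewer than $\rho u^d$ edges.
\end{thm}

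\begin{proof}[Proof of Lemma~\ref{lem:few}]
We first choose the constants. Put $h=d+1+d2^{d+1}$. By Ramsey's theorem, there is $\ell\ge h$ such that every colouring of the $(d+1)$-subsets of an $\ell$-set with $2^{d+1}$ colours has a homogeneous set of size $h$. There is also $Q\ge\ell$ such that, however the $d$-subsets of a $Q$-set are labelled heavy or light, there is a heavy $(d+1)$-clique or a light $\ell$-clique. Set
\[\rho=\frac{(\eta/(4d))^d}{M\binom Qd},\]
let $\rho'$ be given by Theorem~\ref{thm:removal}, and put $\xi=\rho'/(2M)$. Finally, let $\Lambda$ be large in terms of all of these.

Suppose that $E$ spans no witness, so that no subset of $E$ does. Repeatedly delete the literals of any row that contains fewer than $\eta D/(2m)$ of them, and of any column that contains fewer than $\eta D/(2n)$. Fewer than $\eta D$ literals are deleted, so some remain. From now on $E$ denotes the remaining set, and the sets $N(y)$ and the light sets are defined with respect to it.

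\begin{claim}\label{claim:clique}
There are a row $x$, a set $W\subset N(x)$ of size $\ell$, and distinct rows $y_P\ne x$, one for each $d$-subset $P$ of $W$, such that $P\subset N(y_P)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:clique}]
Choose a row $x$ for which $U=N(x)$ is non-empty, and write $u=|U|$ and $U_y=N(y)\cap U$. Then
\[u\ge\frac{\eta D}{2m}\ge\frac{\eta\Lambda m^{1/d}}{2}\qquad\text{and}\qquad\sum_y|U_y|\ge u\cdot\frac{\eta D}{2n}=\frac{\eta um^{1-1/d}}{2}.\]
Call a row $y$ \emph{ordinary} if $Q\le|U_y|\le\xi u$, and note that $x$ is not ordinary. The rows with $|U_y|<Q$ contribute at most $Qm$ to the sum. By Lemma~\ref{lem:extremal}(ii), at most $(C/\xi)^d$ rows have $|U_y|>\xi u$, and they contribute at most $(C/\xi)^du$. As $\Lambda$ is large, each of these contributions is at most $\eta um^{1-1/d}/8$. By H\"older's inequality,
\begin{equation}\label{eq:ordinary}
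\sum_{y\text{ ordinary}}\binom{|U_y|}{d}\ge\frac{1}{d^dm^{d-1}}\bigg(\frac{\eta um^{1-1/d}}{4}\bigg)^d=\Big(\frac{\eta u}{4d}\Big)^d.
\end{equation}

Let $\cG$ be the $d$-uniform hypergraph on $U$ whose edges are the light sets contained in $U_y$ for some ordinary $y$. Suppose that $\cG'\subset\cG$ contains an edge of every $\ell$-clique of $\cG$. If $y$ is ordinary, then every $Q$-subset of $U_y$ contains an $\ell$-clique of $\cG$, by Lemma~\ref{lem:extremal}(i) and the choice of $Q$. By averaging, $U_y$ therefore contains at least $\binom{|U_y|}{d}/\binom Qd$ members of $\cG'$. Each member is light, so it is counted for fewer than $M$ rows, and~\eqref{eq:ordinary} gives $|\cG'|\ge\rho u^d$. By Theorem~\ref{thm:removal}, $\cG$ has at least $\rho'u^\ell$ cliques of size $\ell$.

We now count the cliques that meet $U_y$ in more than $d$ elements for some ordinary $y$. To specify one, choose a light set, an ordinary row $y$ for which $U_y$ contains it, a further element of $U_y$, and then the other vertices. This gives at most
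\[u^d\cdot M\cdot\xi u\cdot u^{\ell-d-1}<\rho'u^\ell\]
cliques. So some $\ell$-clique $W$ is not of this kind. For each $d$-subset $P$ of $W$, choose an ordinary row $y_P$ with $P\subset U_{y_P}$. These rows are distinct, by the choice of $W$.
\end{proof}

Colour each set $Z=\{z_0<\dots<z_d\}\subset W$ with the vector whose $i$th coordinate is $X(y_{Z\setminus\{z_i\}},z_i)$. Let $W'\subset W$ be a homogeneous set of size $h$, with colour $(\kappa_0,\dots,\kappa_d)$. Thus, for every $d$-subset $P$ of $W'$ and every $z\in W'\setminus P$,
\begin{equation}\label{eq:homogeneous}
X(y_P,z)=\kappa_i,\qquad\text{where }\, i=|\{w\in P:w<z\}|.
\end{equation}
Choose $Z=\{z_0<\dots<z_d\}\subset W'$ with $2^{d+1}$ elements of $W'$ strictly between any two consecutive members. We assign a row to each vector $\sigma=(\sigma_0,\dots,\sigma_d)\in\{0,1\}^{d+1}$ as follows.
\begin{itemize}
\item If $\sigma$ agrees with $\kappa$ in no coordinate, assign $x$.
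\item If $\sigma$ agrees with $\kappa$ only in coordinate $i$, assign $y_P$, where $P=Z\setminus\{z_i\}$. By~\eqref{eq:homogeneous}, $X(y_P,z_i)=\sigma_i$.
\item Otherwise, choose two coordinates $i<j$ in which $\sigma$ agrees with $\kappa$, and an element $w\in W'\setminus Z$ with $z_i<w<z_j$ that has not been used for another vector. Assign $y_P$, where $P=(Z\setminus\{z_i,z_j\})\cup\{w\}$. Exactly $i$ elements of $P$ precede $z_i$ and exactly $j$ precede $z_j$, so $X(y_P,z_i)=\sigma_i$ and $X(y_P,z_j)=\sigma_j$.
\end{itemize}
The sets $P$ used here are distinct, and hence so are the assigned rows. In every case, if $y$ is the row assigned to $\sigma$, then $X$ agrees with $\sigma$ in row $y$ on the columns of $Z\setminus N(y)$. Writing each vector in its row therefore gives a witness spanned by $E$, a contradiction.
\end{proof}

With this lemma in hand, we can continue the recording process beyond the point at which Lemma~\ref{lem:ball} stops.

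\begin{proof}[Proof of Theorem~\ref{thm:few}]
For large $n$ we have $m\le n^{d-1}$, so the results of Section~\ref{sec:upper} apply with $\gamma=1$. We first show that
\begin{equation}\label{eq:Phi}
\log\Phi(m,n)=o(D).
\end{equation}
Fix $\delta>0$, and let $\cX$ be a non-empty family of members of $\cM_d(m,n)$ within distance $AD$ of some matrix. Apply Lemma~\ref{lem:ball} with a sufficiently large constant $K^*=K^*(\delta)$. Losing a factor of at most $e^{\delta D}$ in $|\cX|$, we may assume that the members of $\cX$ agree with each other outside a set $F$ of at most $K^*D$ cells.

Let $p=\tau$ be a constant that is small in terms of $\delta$ and $K^*$, and set $\alpha=\beta=p^L$ and $\eta=\alpha\beta\delta/2$. Take $n$ large enough that Lemma~\ref{lem:few} applies with this $\eta$, and that $p\delta D\ge1$.

Suppose that $|F|>\delta D$. Let $B$ be any member of $\cX$, let $V$ consist of both literals in each cell of $F$, and let $s=|F|=|V|/2$. Every $X\in\cX$ satisfies $X\subset B\cup V$ and $|X\cap V|=s$. We check that $(X,E)$ is $(p,\tau)$-rich, where $E=V\setminus X$. Construct $\cW(\Gamma)$ greedily as in Claim~\ref{claim:rich}, but allow all witnesses, and use Lemma~\ref{lem:few} for the whole matrix $X$. The witnesses obtained lie in $\Gamma$, because they are spanned by subsets of $E_\Gamma$. Since $|E|=|F|>\delta D$, we have
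\[L\cdot\Ex|\cW(\Gamma)|\ge\alpha\beta|E|-\eta D\ge\alpha\beta|E|/2,\]
which is (a). For (b), if $|T|\ge2$ then $a+b\ge3$, so $\beta^{a-1}\alpha^{b-1}\le p^L\le p^{|T|-1}$.

Let $\cX'$ and $V'$ be given by Proposition~\ref{prop:step}. The factor lost in~\eqref{eq:step} is $\exp\big(O(p\log(1/p)|F|)\big)$. For every $X\in\cX'$, the set $V'$ contains the literal of $X$ in each cell of $F$. The members of $\cX'$ therefore agree with each other outside the set $F'$ of cells with both literals in $V'$, and
\[|F'|=|V'|-|F|\le(1-2c)|F|.\]
Replace $(\cX,F)$ by $(\cX',F')$, and repeat until $|F|\le\delta D$. The total factor lost in these stages is $\exp\big(O(p\log(1/p)K^*D)\big)\le e^{\delta D}$, by the choice of $p$, and at most $2^{\delta D}$ matrices remain. Hence $\log\Phi(m,n)\le3\delta D$ for large $n$, which proves~\eqref{eq:Phi}.

For each fixed $i$, the function $\lfloor m/2^i\rfloor$ also satisfies the hypothesis of the theorem. Fix $j$ and apply~\eqref{eq:recursion} $j$ times. By~\eqref{eq:Phi}, the first inequality in~\eqref{eq:mlogm}, and Theorem~\ref{thm:upper},
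\[\log N_d(m,n)\le\log N_d\big(\lfloor m/2^j\rfloor,n\big)+o(D)\le O\big(2^{-j(1-1/d)}D\big)+o(D).\]
Since $j$ is arbitrary, the theorem follows.
\end{proof}

Proposition~\ref{prop:lower} and Theorems~\ref{thm:upper} and~\ref{thm:few} together prove Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:square}.

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $f(n)$ be the logarithm of the number of $U(k)$-free graphs on $[n]$, and let $d=k-1$. Split $[n]$ into two nearly equal parts. Both parts induce $U(k)$-free graphs, and the matrix of the edges between them has VC-dimension at most $d$. Thus
\[f(n)\le f\big(\lfloor n/2\rfloor\big)+f\big(\lceil n/2\rceil\big)+\log N_d\big(\lfloor n/2\rfloor,\lceil n/2\rceil\big).\]
By Theorem~\ref{thm:upper}, depth $j$ of this recursion contributes $O\big(2^{-j(1-1/d)}n^{2-1/d}\big)$. When $d\ge3$, each fixed depth contributes $o(n^{2-1/d})$, by Theorem~\ref{thm:few}. This proves the upper bounds. For the lower bound, $U(3)$ contains a $4$-cycle, and the proof of Proposition~\ref{prop:lower} with $d=2$ gives $2^{\Omega(n^{3/2})}$ bipartite graphs on $[n]$ with no $4$-cycle.
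\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} leaves the order of $\log N_d(m,n)$ undetermined in two ranges with $m\le n^d$.

\subsection{Below the threshold}
The saving in Theorem~\ref{thm:few} comes from the removal lemma, so it tends to infinity very slowly. We do not know whether it can be made polynomial.

\begin{qu}
Let $d\ge3$. Is there $\eps>0$ such that $\log N_d(n,n)=O\big(n^{2-1/d-\eps}\big)$?
\end{qu}

\subsection{Matrices with many rows}
We used the assumption $m\le n^{d-\gamma}$ to sample the columns at a rate polynomially smaller than $1/K$, which is the source of the term $\theta$ in~\eqref{eq:slack}. That room disappears when $m=n^{d-o(1)}$, and we saw in the introduction that a logarithmic factor is present when $m=\binom nd$.

\begin{prob}
Determine the order of $\log N_d(m,n)$ when $m=n^{d-o(1)}$. In particular, for which $m$ is it $O(nm^{1-1/d})$?
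\end{prob}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
Let $\alpha$, $\beta$ and $\cW(\cdot)$ be as in Definition~\ref{def:rich}, and let $\Gamma$ be the $(\alpha,\beta)$-random block. For a set $T\subset E\cup X$, write
\[\lambda(T):=\Pb\big(T\subset E_p\cup X_R\big)=p^{|T\setminus X|}\tau^{|T\cap X|}.\]
Give each witness $\omega$ the weight
\[w(\omega):=\frac{2^{-L}p}{\alpha\beta}\cdot\Pb\big(\omega\in\cW(\Gamma)\big),\]
and ignore the witnesses of weight zero. By (a),
\begin{equation}\label{eq:total}
\sum_\omega w(\omega)\ge\frac{2^{-L}p|E|}{2L}=16cp|E|.
\end{equation}

Let $T$ be a subset of a witness of positive weight. Suppose that $T$ contains a false literal, and meets $a$ columns and $b$ rows. At most one member of $\cW(\Gamma)$ contains $T$, since their false parts are disjoint. None does unless $T$ lies in $\Gamma$, which has probability $\beta^a\alpha^b$. Hence, by (b),
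\begin{equation}\label{eq:spread}
\sum_{\omega\supset T}w(\omega)\le2^{-L}p\,\beta^{a-1}\alpha^{b-1}\le2^{-L}\lambda(T).
\end{equation}
In particular $w(\omega)\le\lambda(\omega)$. Mark each witness $\omega$ with probability $w(\omega)/\lambda(\omega)$, independently of everything else, and call it \emph{active} if it is marked and contained in $E_p\cup X_R$. Then $\omega$ is active with probability $w(\omega)$, and distinct witnesses $\omega$ and $\omega'$ are both active with probability
\[w(\omega)w(\omega')\cdot\frac{\lambda(\omega\cup\omega')}{\lambda(\omega)\lambda(\omega')}=\frac{w(\omega)w(\omega')}{\lambda(\omega\cap\omega')}.\]

Fix $\omega$, and sum this expression over all $\omega'\ne\omega$ that share a false literal with $\omega$. There are at most $2^L$ possibilities for $T=\omega\cap\omega'$, and by~\eqref{eq:spread} each contributes at most $2^{-L}w(\omega)$. The expected number of unordered pairs of active witnesses that share a false literal is therefore at most $\frac12\sum_\omega w(\omega)$. Discarding one witness from each such pair leaves active witnesses with pairwise disjoint false parts. By~\eqref{eq:total},
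\[\Ex[\nu]\ge\frac12\sum_\omega w(\omega)\ge8cp|E|.\qedhere\]
\end{proof}

\end{document}
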